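\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{ax}{Axiom}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Value of Two-Sided Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixing a Bayesian game and varying what the players know produces a value-of-information function. Lehrer and Rosenberg (2006) asked which functions arise in this way. The answer was known for zero-sum games with symmetric, one-sided, or independent information. We give it for arbitrary two-sided information. A function of two partitions is the value of a finite zero-sum game if and only if it is monotone and satisfies a balancedness condition for each player. For stochastic and arbitrarily correlated signals, four axioms characterize the values of $m\times m'$ games exactly, and the least number of actions of each player is identified. We also characterize the uniform limits of these values and, for partitions, the values of teams and the equilibrium payoff correspondences of general $n$-player games.
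\end{abstract}

\section{Introduction}

What a player can earn in a game depends on what she knows and on what her opponent knows. An analyst may see how earnings respond to information without seeing the actions or the payoff function. \citet{LR} asked what restrictions the Bayesian model places on such observations. In a zero-sum game one restriction is familiar: information helps the player who receives it. They showed that when one player's partition varies and her opponent knows nothing, there is no other.

This changes once both players are informed. Suppose there are three states and player 1, the maximizer, knows the state. The analyst records the value $V$ for each partition of player 2.
\begin{center}
\begin{tabular}{c|ccccc}
partition & $123$ & $1|23$ & $2|13$ & $3|12$ & $1|2|3$\\ \hline
$V$ & $1$ & $1$ & $1$ & $1$ & $0$
\end{tabular}
\end{center}
The data look innocent. Partial information is useless to player 2 and complete information helps him. Yet no zero-sum game generates them, because every such game satisfies
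\begin{equation}\label{eq:intro}
2V(123)+V(1|2|3)\ \ge\ V(1|23)+V(2|13)+V(3|12).
\end{equation}
The reason is that player 1 cannot gain by publicly ruling out one of the two false states at random. This paper finds all the restrictions.

\subsubsection*{Partitions}

Inequality \eqref{eq:intro} is an instance of an axiom that we call \emph{Balanced Disclosure}: a player does not gain from the public announcement of a random event that she already knows. Theorem \ref{thm:part} shows that this axiom and monotonicity characterize the values of finite zero-sum games. The proof constructs the game explicitly.

The role of disclosure distinguishes the main classes of games. In a team, the announcement of any random event helps (Theorem \ref{thm:team}). In a general game no inequality survives, and the only link between information structures is additivity over common knowledge events (Theorem \ref{thm:nash}).

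\subsubsection*{Stochastic and Correlated Signals}

For stochastic signals, \citet{DLR} gave a characterization when the players are informed about independent components of the state. They explicitly left the dependent case open. We allow any joint distribution of the state and finitely many signals. Theorem \ref{thm:domain} gives a necessary and sufficient condition on an arbitrary collection of information structures. On the collection of all structures, Theorem \ref{thm:all} characterizes bounded games, finite games of a given size, and uniform limits of finite games.

\medskip
The model is in Section \ref{sec:model}, partitions are treated in Section \ref{sec:axioms}, and general signals in Section \ref{sec:signals}. Section \ref{sec:conc} closes with a remaining question. All proofs are in the Appendix.

\subsection{Related Literature}

For a \textbf{single decision maker}, \citet{GL} characterize the value of partitions and \citet{AL} the value of stochastic signals. We take from Gilboa and Lehrer the idea of treating states as the players of a cooperative game, which brings in the duality of \citet{Bon} and \citet{Sha}. Theorem \ref{thm:team} extends their result to teams.

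The closest work is on \textbf{value-of-information functions of zero-sum games}. \citet{LR} solve two cases for partitions. With symmetric information the values are the functions that are additive over cells, and with one uninformed player they are the monotone functions. \citet{DLR} characterize the independent case through Blackwell monotonicity and concavity. The necessity of Balanced Disclosure is a form of the concavity behind the splitting argument of \citet{AM}. The content of Theorem \ref{thm:part} is its sufficiency.

A second strand \textbf{compares two information structures} across all games, following \citet{Bla}. For zero-sum games, see \citet{GM}, \citet{Pes}, and \citet{HY}. \citet{GPR} compute the largest possible difference between the values of two structures. We borrow the device, used by P\k{e}ski and by Gensbittel et al., of reading signals as actions and garblings as strategies. Our problem differs in that one game must match prescribed values at all structures simultaneously.

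Finally, we use two tools concerning \textbf{higher-order beliefs}. One is the universal belief space and the continuity of the value on it \citep{MZ,MSZ}. The other is the elicitation of types by iterated scoring rules \citep{AbM,DFM}.

\section{Model}\label{sec:model}

Let $\Omega$ be a finite set of $N$ states. A (zero-sum) \emph{game} $G=(I,J,g)$ consists of action sets $I,J$ and a payoff $g:\Omega\times I\times J\to\R$, which player 1 maximizes and player 2 minimizes. It is \emph{finite} if $I$ and $J$ are finite, and \emph{bounded} if $g$ is bounded.

An \emph{information structure} is a distribution $u\in\Delta(\Omega\times S\times T)$, where the signal sets $S,T$ are finite. A triple $(\omega,s,t)$ is drawn from $u$, player 1 sees $s$, player 2 sees $t$, and they act simultaneously. A strategy maps signals to finitely supported lotteries over actions. When the sup-inf and the inf-sup of the expected payoff coincide, as they do in every finite game, we write $\val(u,G)$ for their common value.

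\textbf{Notation}: For a partition $P$ of $\Omega$, $P(\omega)$ is the cell containing $\omega$. An event is \emph{$P$-measurable} if it is a union of cells. The \emph{components} of a list of partitions are the minimal nonempty events that are measurable for all of them, that is, the minimal common knowledge events. For $x\in\R^\Omega$, let $x(B)=\sum_{\omega\in B}x(\omega)$. The norm $\|\cdot\|$ is the $\ell^1$ norm.

\subsection{Value-of-Information Functions}

\begin{defn}
Let $\D$ be a nonempty set of information structures. A game $G$ \textbf{represents} $V:\D\to\R$ if $\val(u,G)$ exists and equals $V(u)$ for every $u\in\D$.
\end{defn}

Until Section \ref{sec:signals}, fix a prior $\mu$ with full support. A pair of partitions $e=(P,Q)$ is identified with the structure in which $\omega\sim\mu$, player 1 sees $P(\omega)$, and player 2 sees $Q(\omega)$. The primitive is a real function $V$ on all such pairs.

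\subsection{Local Values}

Given an event $B$, let $e^B$ be obtained from $e$ by intersecting every cell with $B$, discarding empty sets, and making every state outside $B$ a cell of its own. Thus $e^\Omega=e$, and $e^\emptyset$ is complete information. The \emph{local value} of $e$ on $B$ is
\begin{equation}\label{eq:h}
h(B,e)=V(e^B)-V(e^\emptyset).
\end{equation}
It measures the effect of the players' ignorance within $B$ when $B$ is publicly known. It is computed from $V$ alone.

\section{Axioms and Representation Theorem}\label{sec:axioms}

\begin{ax}[Monotonicity]\label{ax:mon}
If $P'$ refines $P$ and $Q$ refines $Q'$, then $V(P',Q')\ge V(P,Q)$.
\end{ax}

\subsection{Balanced Disclosure}

Weights $\lambda_B\ge0$ on the nonempty events are \emph{balanced} if $\sum_{B\ni\omega}\lambda_B=1$ for every $\omega$. They describe a public announcement: in state $\omega$, each event $B\ni\omega$ is announced with probability $\lambda_B$. Hearing $B$ reveals that the state is in $B$ and nothing else. If all events of positive weight are $P$-measurable, player 1 could make the announcement herself, and only her opponent learns from it.

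\begin{ax}[Balanced Disclosure]\label{ax:bal}
Let $e=(P,Q)$ and let $\lambda$ be balanced.
\begin{enumerate}
\item If every $B$ with $\lambda_B>0$ is $P$-measurable, then $\sum_B\lambda_Bh(B,e)\le h(\Omega,e)$.
\item If every $B$ with $\lambda_B>0$ is $Q$-measurable, then $\sum_B\lambda_Bh(B,e)\ge h(\Omega,e)$.
\end{enumerate}
\end{ax}

With three states, weight $1/2$ on each two-state event gives \eqref{eq:intro}. With weight 1 on each component of $e$, both parts apply and give additivity:
\begin{equation}\label{eq:add}
h(\Omega,e)=\sum_{B\text{ component of }e}h(B,e).
\end{equation}

\subsection{Representation Theorem}

\begin{thm}\label{thm:part}
A function on pairs of partitions is represented by a finite zero-sum game if and only if it satisfies Monotonicity and Balanced Disclosure.
\end{thm}

The representable functions therefore form a polyhedral cone that does not depend on the prior. In the game we construct, each player names an information structure and a cell of his or her own partition. Truthful naming is optimal under every structure.

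Balanced Disclosure cannot be reduced to additivity, or to announcements with a bounded number of events.

\begin{prop}\label{prop:size}
It suffices to impose Axiom \ref{ax:bal} for weights with at most $N$ positive entries. For every $N\ge3$, some function that is not representable satisfies Monotonicity, \eqref{eq:add}, and Axiom \ref{ax:bal} for all weights with fewer than $N$ positive entries.
\end{prop}

\subsubsection*{Teams and General Games}

Now let there be $n$ players, and let $e=(P_1,\dots,P_n)$ range over profiles of partitions. Definition \eqref{eq:h} is unchanged. A \emph{team} is a finite game in which all players have the same payoff. Its value at $e$ is the highest expected payoff of a strategy profile.

\begin{thm}\label{thm:team}
A function $V$ on profiles of partitions is the value of a team if and only if it weakly increases when any partition is refined, satisfies \eqref{eq:add}, and satisfies $\sum_B\lambda_Bh(B,e)\ge h(\Omega,e)$ for every $e$ and all balanced $\lambda$.
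\end{thm}

For a finite game with arbitrary state-dependent payoffs, the corresponding object is the set $E(e)\subset\R^n$ of ex ante Bayes--Nash equilibrium payoffs. A \emph{block} $b=(B,R_1,\dots,R_n)$ is a nonempty event $B$ together with partitions of $B$ whose only component is $B$. The blocks of $e$ are its restrictions to its components. Let $\mathcal E_n$ be the family of sets of Nash equilibrium payoffs of finite $n$-player games of complete information.

\begin{thm}\label{thm:nash}
Let $n\ge2$. A correspondence $E$ is the equilibrium payoff correspondence of a finite game if and only if there are sets $H(b)\in\mathcal E_n$, one for each block, such that for every $e$, $E(e)$ is the Minkowski sum of $H(b)$ over the blocks $b$ of $e$.
\end{thm}

The family $\mathcal E_n$ is known. For $n=2$ it consists of the nonempty finite unions of products of compact intervals \citep{LSV}. For $n\ge3$ it consists of the nonempty compact semialgebraic sets \citep{Vig}. Our proof uses neither description.

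\section{Stochastic and Correlated Signals}\label{sec:signals}

Fix a nonempty closed convex set of priors, for example a single prior or all of $\Delta(\Omega)$. Let $\U$ be the set of information structures whose marginal on $\Omega$ lies in this set. Signal sets are identified with finite subsets of $\mathbb N$, and signals of probability zero are allowed.

A \emph{garbling} of player 1's signal is a map $q:S\to\Delta(S')$ with $S'$ finite. It produces the structure
\[
(qu)(\omega,s',t)=\sum_su(\omega,s,t)\,q(s'\mid s).
\]
A garbling $r$ of player 2's signal produces $ur$ in the same way. The \emph{public mixture} $\bigoplus_k\lambda_ku_k$ draws $k$ with probability $\lambda_k$, draws $(\omega,s,t)$ from $u_k$, and shows the players $(k,s)$ and $(k,t)$. Equivalently, it mixes the $u_k$ after making their signal sets disjoint.

\subsection{Arbitrary Domains}

Let $V$ be defined on $\D\subseteq\U$. A \emph{comparison} consists of structures $u_1,\dots,u_K\in\D$, probability vectors $\lambda,\lambda'$, and garblings $q,r$ of the signal sets of the public mixture into themselves. Its \emph{gain} $d$ and its \emph{discrepancy} $z$ are
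\begin{equation}\label{eq:comp}
d=\sum_k(\lambda_k-\lambda'_k)V(u_k),\qquad
z=\Big(\bigoplus_k\lambda_ku_k\Big)r-q\Big(\bigoplus_k\lambda'_ku_k\Big).
\end{equation}
If $z=0$, one passes from the $\lambda'$-mixture to the $\lambda$-mixture by taking information from player 1 and giving information to player 2. Player 1 should not gain.

\begin{thm}\label{thm:domain}
Let $V:\D\to\R$.
\begin{enumerate}
\item If $\D$ is finite, then $V$ is represented by a finite game if and only if $d\le0$ in every comparison with $z=0$.
\item For any $\D$ and $L\ge0$, $V$ is represented by a game whose payoffs lie in an interval of length $2L$ if and only if $d\le L\|z\|$ in every comparison.
\end{enumerate}
In both cases the game can be chosen so that both players have pure optimal strategies at every $u\in\D$.
\end{thm}

\subsection{The Full Domain}

When $\D=\U$, the condition separates into simple axioms.

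\begin{ax}[Garbling Monotonicity]\label{ax:garb}
$V(qu)\le V(u)\le V(ur)$ for all garblings $q,r$.
\end{ax}

\begin{ax}[Public Independence]\label{ax:ind}
$V(\bigoplus_k\lambda_ku_k)=\sum_k\lambda_kV(u_k)$.
\end{ax}

\begin{ax}[Lipschitz Continuity]\label{ax:lip}
There is $L$ such that $|V(u)-V(u')|\le L\|u-u'\|$ whenever $u,u'$ have the same signal sets.
\end{ax}

A player with $m$ actions loses nothing if her signal is replaced by a recommendation of what to play. The next axiom says this without mentioning actions.

\begin{ax}[$(m,m')$-Compression]\label{ax:comp}
For every $u$, there are a garbling $q$ into $m$ signals and a garbling $r$ into $m'$ signals such that $V(qu)=V(u)=V(ur)$.
\end{ax}

Finally, let $\Phi(u)$ be the joint distribution under $u$ of the state and the two players' belief hierarchies. The construction is recalled in Appendix \ref{app:all}.

\begin{ax}[Hierarchy Continuity]\label{ax:hier}
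If $\Phi(u_n)$ converges weakly, then $V(u_n)$ converges in $\R$.
\end{ax}

\begin{thm}\label{thm:all}
A function $V:\U\to\R$ is
\begin{enumerate}
\item represented by a bounded game if and only if it satisfies Axioms \ref{ax:garb}--\ref{ax:lip};
\item represented by a game with $|I|=m$ and $|J|=m'$ if and only if it satisfies Axioms \ref{ax:garb}--\ref{ax:comp};
\item a uniform limit of functions represented by finite games if and only if it satisfies Axioms \ref{ax:garb}, \ref{ax:ind}, and \ref{ax:hier}.
\end{enumerate}
\end{thm}

Part 3 covers functions that part 1 does not. Take a single full support prior and $N\ge2$. The expected negative entropy of player 1's posterior satisfies Axioms \ref{ax:garb}, \ref{ax:ind}, and \ref{ax:hier}. It is not Lipschitz, since adding noise of probability $\varepsilon$ to a fully revealing signal changes it by an amount of order $\varepsilon\log(1/\varepsilon)$.

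\subsubsection*{Identification}

The representing game is not unique, as dominated actions can be added. Its minimal size is identified. Axiom \ref{ax:comp} is one condition on $m$ and a separate condition on $m'$. So if $V$ comes from a finite game, the least number of actions a player needs is the least number of signals into which that player's information can always be compressed without loss. A single game attains both minima.

\section{Conclusion}\label{sec:conc}

Zero-sum games restrict the value of information in two ways. Information helps its recipient, and public randomization averages values. For general signals, these two properties are sufficient up to continuity. For partitions, the domain contains no randomization, but the second property still leaves a trace, and that trace is Balanced Disclosure.

Our results for teams and general games concern partitions only. Their extension to stochastic signals remains open.

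\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{thm:part}}

\paragraph{Only if:} Monotonicity holds because refining a partition enlarges its owner's strategy set.

For $e=(P,Q)$, let $w(B,e)$ be the value of the game in which strategies $\sigma,\tau$ yield
\[
\sum_{\omega\in B}\mu(\omega)\,g\big(\omega,\sigma(P(\omega)),\tau(Q(\omega))\big).
\]
The number $w_0(\omega)=w(\{\omega\},e)$ does not depend on $e$. Under $e^B$, the game splits into separate games on $B$ and on the singletons outside $B$. Hence
\begin{equation}\label{eq:hw}
h(B,e)=w(B,e)-w_0(B).
\end{equation}
Balanced weights satisfy $\sum_B\lambda_Bw_0(B)=w_0(\Omega)$, so it suffices to verify Axiom \ref{ax:bal} for $w$.

Let $\tau$ be optimal for player 2 at $e$. For $C\in P$, put
\[
y_C=\max_{i\in I}\sum_{\omega\in C}\mu(\omega)\,g\big(\omega,i,\tau(Q(\omega))\big).
\]
Then $\sum_Cy_C=w(\Omega,e)$. If $B$ is $P$-measurable, playing $\tau$ shows that $w(B,e)\le\sum_{C\subseteq B}y_C$. Each cell $C$ is contained in events of total weight 1, so $\sum_B\lambda_Bw(B,e)\le w(\Omega,e)$. This is part 1 of the axiom, and part 2 is symmetric.

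\paragraph{If:} We construct a finite game with value $h(\Omega,e)$ at every $e$. Adding the constant $V(e^\emptyset)$ to its payoff then gives $V$.

\subsubsection*{Step 1: Dividing the value among states}

\begin{claim}\label{cl:core}
For every $e=(P,Q)$ there are $x_e,y_e\in\R^\Omega$ with $x_e(\Omega)=y_e(\Omega)=h(\Omega,e)$ such that $x_e(B)\le h(B,e)$ for all $Q$-measurable $B$, and $y_e(B)\ge h(B,e)$ for all $P$-measurable $B$.
\end{claim}
\begin{proof}
Minimize $y(\Omega)$ subject to $y(B)\ge h(B,e)$ for all nonempty $P$-measurable $B$. The dual program maximizes $\sum_B\lambda_Bh(B,e)$ over balanced weights on these events. By Axiom \ref{ax:bal} its value is at most $h(\Omega,e)$, and $\lambda_\Omega=1$ attains this bound. An optimal primal solution is the required $y_e$. The argument for $x_e$ is symmetric.
\end{proof}

\subsubsection*{Step 2: Payoffs when the players name two structures}

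\begin{claim}\label{cl:sums}
Let $B$ be a component of two partitions $R,R'$. Assign a real target to each cell of $R$ in $B$ and to each cell of $R'$ in $B$. If the two totals are equal, some $c\in\R^B$ sums to the target on every one of these cells.
\end{claim}
\begin{proof}
Consider the linear map that sends $c$ to its two lists of cell sums. A pair of coefficient vectors $(\varphi,\varphi')$ annihilates its image if and only if $\varphi(R(\omega))=-\varphi'(R'(\omega))$ for all $\omega\in B$. The level sets of this function of $\omega$ are measurable for both partitions, so the function is constant on $B$. Thus equality of the totals is the only linear restriction on the image.
\end{proof}

Fix $e=(P,Q)$ and $e'=(P',Q')$. Call a cell $T\in Q$ \emph{nested} if it is contained in a cell of $Q'$. Call a cell $S\in P'$ \emph{nested} if it is contained in a cell of $P$.

\begin{claim}\label{cl:c}
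There is $c_{e,e'}\in\R^\Omega$ such that $c_{e,e'}(T)\ge x_e(T)$ for every nested $T\in Q$, and $c_{e,e'}(S)\le y_{e'}(S)$ for every nested $S\in P'$.
\end{claim}
\begin{proof}
We define $c_{e,e'}$ separately on each component $B$ of $(P',Q)$. Start with the target $x_e(T)$ for each $T\in Q$ in $B$, and $y_{e'}(S)$ for each $S\in P'$ in $B$.

Suppose one of these cells is not nested. Nothing is required of it, so change its target to equalize the totals and apply Claim \ref{cl:sums}.

Suppose all of them are nested. Then on $B$, $P'$ refines $P$ and $Q$ refines $Q'$. Monotonicity gives $V(e^B)\le V((e')^B)$. Since $B$ is both $Q$-measurable and $P'$-measurable, Claim \ref{cl:core} yields
\[
x_e(B)\le h(B,e)\le h(B,e')\le y_{e'}(B).
\]
Lower the target of one cell $S$ until the totals are equal, and apply Claim \ref{cl:sums}.
\end{proof}

\subsubsection*{Step 3: The game}

An action of player 1 is a pair $(e,C)$ with $e=(P,Q)$ and $C\in P$. An action of player 2 is a pair $(e',C')$ with $e'=(P',Q')$ and $C'\in Q'$. Choose $M$ at least $\|c_{e,e'}\|+\|x_e\|+\|y_{e'}\|$ for all $e,e'$, and define $g$ by
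\[
\mu(\omega)\,g\big(\omega,(e,C),(e',C')\big)=c_{e,e'}(\omega)+M\one\{\omega\notin C'\}-M\one\{\omega\notin C\}.
\]

Let the true structure be $e$, and let player 1 play $(e,P(\omega))$. If player 2 plays $(e',C')$ on his cell $T\in Q$, that cell contributes $c_{e,e'}(T)+M|T\setminus C'|$ to the expected payoff. If $T\subseteq C'$, then $T$ is nested and the contribution is at least $x_e(T)$ by Claim \ref{cl:c}. Otherwise the same bound holds by the choice of $M$. So player 1 guarantees $x_e(\Omega)=h(\Omega,e)$.

Let the true structure be $e'$, and let player 2 play $(e',Q'(\omega))$. If player 1 plays $(e,C)$ on her cell $S\in P'$, that cell contributes $c_{e,e'}(S)-M|S\setminus C|\le y_{e'}(S)$, by the same two cases. So player 2 holds the payoff to $y_{e'}(\Omega)=h(\Omega,e')$.

Both statements hold for every structure, so the value at $e$ is $h(\Omega,e)$. \qed

\subsection{Proof of Proposition \ref{prop:size}}

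The balanced weights on a given family of events form a polytope defined by nonnegativity and $N$ equations. Its vertices have at most $N$ positive entries. This proves the first statement.

For the second, let $V(P,Q)=1$ if some cell of $Q$ meets at least $N-1$ cells of $P$, and let $V(P,Q)=0$ otherwise. This function is monotone. Since $N\ge3$, $h(B,e)=1$ if $T\cap B$ meets at least $N-1$ cells of $P$ for some $T\in Q$, and $h(B,e)=0$ otherwise. If $h(\Omega,e)=0$, all local values of $e$ vanish and there is nothing to check. So suppose $h(\Omega,e)=1$, as witnessed by a cell $T$.

For balanced weights on $Q$-measurable events, the events containing $T$ have total weight 1 and local value 1. So part 2 of Axiom \ref{ax:bal} holds. Next, take balanced weights with fewer than $N$ positive entries. Some event $\Omega\setminus\{\omega\}$ has weight zero. Every event with positive weight and local value 1 has at least $N-1$ states, and so contains $\omega$. These events have total weight at most 1, which gives part 1. Since $|T|\ge2$, $e$ has fewer than $N$ components, and \eqref{eq:add} follows.

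Finally, let $P$ be discrete and $Q=\{\Omega\}$. Put weight $1/(N-1)$ on each event with $N-1$ states. Then $\sum_B\lambda_Bh(B,e)=N/(N-1)>1$, so $V$ is not representable. \qed

\subsection{Proof of Theorem \ref{thm:team}}

\paragraph{Only if:} Define $w(B,e)$ as before, with a maximum over strategy profiles. Monotonicity, \eqref{eq:hw}, and \eqref{eq:add} hold because refinement adds strategies and the problem splits over components. Let $x(\omega)$ be the contribution of state $\omega$ to the expected payoff of an optimal profile at $e$. Then $x(B)\le w(B,e)$ for all $B$. Hence $w(\Omega,e)=\sum_B\lambda_Bx(B)\le\sum_B\lambda_Bw(B,e)$.

\paragraph{If:} The duality in Claim \ref{cl:core} gives $x_e\in\R^\Omega$ with $x_e(\Omega)=h(\Omega,e)$ and $x_e(B)\le h(B,e)$ for all $B$. Each player names a profile and a cell of his or her partition in it. Let $\mu(\omega)g=x_e(\omega)$ if all players name the same profile $e$ and all named cells contain $\omega$. Otherwise impose the penalty $\mu(\omega)g=-2N\max_{e,\omega'}|x_e(\omega')|$.

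At a true profile $e'$, truthful play earns $h(\Omega,e')$. A pure strategy profile that is penalized in some state earns no more. Consider one that is never penalized. The named profile is then measurable for every player, so it is a constant $e_B$ on each component $B$ of $e'$. Each true cell in $B$ lies inside the cell named there, so $e'$ refines $e_B$ on $B$, player by player. Summing over components, the payoff is
\[
\sum_Bx_{e_B}(B)\le\sum_Bh(B,e_B)\le\sum_Bh(B,e')=h(\Omega,e').
\]
So the value is $h(\Omega,e')$. Add $V(e^\emptyset)$ to the payoff. \qed

\subsection{Proof of Theorem \ref{thm:nash}}

\paragraph{Only if:} Let $H(b)$ be the set of equilibrium payoffs of the finite strategic-form game played on the block $b$, with states weighted by $\mu$. A strategy profile is an equilibrium at $e$ if and only if it is one on each block of $e$, and payoffs add across blocks.

\paragraph{If:} We make the players reveal their block in every equilibrium, and then have them play a game with payoff set $H(b)$.

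\subsubsection*{Step 1: Beliefs determine the block}

A \emph{type} of player $i$ is a pair $\theta=(b,C)$, where $b=(B,R_1,\dots,R_n)$ is a block and $C\in R_i$. We define equivalence relations $\sim_k$ on each player's finite set of types, with classes $[\theta]_k$. Under $\sim_0$ all types are equivalent. For $k\ge1$, let $\beta^k_\theta$ be the distribution of
\[
\big(\omega,\ ([(b,R_j(\omega))]_{k-1})_{j\ne i}\big),\qquad\omega\sim\mu(\cdot\mid C),
\]
and let $\theta\sim_k\theta'$ if $\beta^k_\theta=\beta^k_{\theta'}$. By induction, each relation refines the previous one. So there is $K\ge1$ such that $\sim_{K+1}$ equals $\sim_K$ for every player.

\begin{claim}\label{cl:types}
If $(b,C)\sim_K(b',C')$, then $(b,C)=(b',C')$.
\end{claim}
\begin{proof}
Write $b'=(B',R'_1,\dots,R'_n)$. Let $Z$ be the set of $\omega\in B\cap B'$ such that $(b,R_j(\omega))\sim_K(b',R'_j(\omega))$ for all $j$. The two given types have the same $\beta^{K+1}$. Since $\mu$ has full support, this implies $C=C'\subseteq Z$. The same argument, applied at any $\omega\in Z$ to any player $j$, gives $R_j(\omega)=R'_j(\omega)\subseteq Z$. Thus $Z$ is nonempty and measurable for all partitions of both blocks. Hence $Z=B=B'$, and the partitions coincide.
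\end{proof}

\subsubsection*{Step 2: The game}

For each block $b$, fix a state $\omega_b$ in it and a finite game $\gamma^b$ whose set of equilibrium payoffs is $H(b)$. Player $i$ reports $K$ types $\hat\theta_i^1,\dots,\hat\theta_i^K$ and chooses an action $a_i^b$ of $\gamma^b$ for every $b$. His $k$th score is
\[
-\big\|\beta^k_{\hat\theta_i^k}-\delta_\xi\big\|_2^2,\qquad \xi=\big(\omega,([\hat\theta_j^{k-1}]_{k-1})_{j\ne i}\big).
\]
Here $\delta_\xi$ is the point mass at $\xi$, and for $k=1$ the classes in $\xi$ are the trivial ones. Let $\zeta_i^b$ be the $\mu$-weighted sum, over the states of $b$, of his total score when all players report their types in $b$ truthfully. His payoff is the sum of his $K$ scores and
\[
\frac{\one\{\omega=\omega_b\}}{\mu(\omega_b)}\big(\gamma_i^b(a^b)-\zeta_i^b\big),
\]
where $b$ is the block in the last report of player $i+1$ (modulo $n$).

\subsubsection*{Step 3: Its equilibria}

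Fix $e$ and an equilibrium. Each player's information determines his true type. His $k$th report affects his own payoff only through his $k$th score. Suppose the others' reports of order $k-1$ lie in their true $\sim_{k-1}$ classes, which is vacuous for $k=1$. Then type $\theta$ assigns the distribution $\beta^k_\theta$ to $\xi$. His expected $k$th score is therefore maximized exactly by the reports in $[\theta]_k$. By induction, all reports lie in their true classes. So the scores equal the truthful scores, and by Claim \ref{cl:types} the last reports are truthful.

On a block $b$ of $e$, the only remaining choices that affect payoffs are the actions $a_i^b$ of the types whose cells contain $\omega_b$. They are best replies if and only if their distributions form a Nash equilibrium $\sigma^b$ of $\gamma^b$. The block then contributes $\zeta_i^b+\gamma_i^b(\sigma^b)-\zeta_i^b$ to player $i$. Conversely, truthful reports together with any equilibria $\sigma^b$ form an equilibrium at $e$. Hence the set of equilibrium payoffs is $\sum_bH(b)$. \qed

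\subsection{Proof of Theorem \ref{thm:domain}}

\paragraph{Only if:} Let $G$ represent $V$, with payoffs in an interval of length $2L$. Write $z=p-p'$ for the two structures in \eqref{eq:comp}. A public mixture is played separately for each $k$, so its value is the average of the values. Garbling a player's signal only restricts that player. Hence the sup-inf payoff at $p$ is at least $\sum_k\lambda_kV(u_k)$, and the sup-inf payoff at $p'$ is at most $\sum_k\lambda'_kV(u_k)$. The payoffs of any strategy pair at $p$ and $p'$ differ by at most $L\|z\|$. So $d\le L\|z\|$. This proves necessity in both parts.

\paragraph{If:} We treat finite domains first.

\subsubsection*{Step 1: Finite domains}

Let $\D=\{u_1,\dots,u_K\}$ and $v_k=V(u_k)$. Let $I$ and $J$ be the disjoint unions of the signal sets of players 1 and 2, and regard each $u_k$ as a distribution on $\Omega\times I\times J$. A garbling is then also a strategy. Define
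\[
\mathcal A=\Big\{\sum_k\lambda_k(u_kr,v_k)\Big\},\qquad
\mathcal B=\Big\{\sum_k\lambda'_k(qu_k,v_k)\Big\},
\]
where $\lambda,\lambda',q,r$ range over all choices. The signal sets are disjoint, so a garbling can be chosen separately for each $k$. Hence $\mathcal A$ is the convex hull of the finitely many points $(u_kr,v_k)$ with $r$ deterministic, and similarly for $\mathcal B$. The polytope $\mathcal A-\mathcal B$ is the set of pairs $(z,d)$ in \eqref{eq:comp}.

We claim that some $g\in\R^{\Omega\times I\times J}$ satisfies
\begin{equation}\label{eq:sep}
\langle g,z\rangle\ge d\quad\text{for all }(z,d)\in\mathcal A-\mathcal B.
\end{equation}
This is a finite system, with one inequality for each vertex. By Farkas' lemma, it is infeasible only if some convex combination of the vertices has $z=0$ and $d>0$. The hypothesis of part 1 excludes this. Under the hypothesis of part 2, the minimax theorem gives
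\[
\max_{\|g\|_\infty\le L}\ \min_{(z,d)}\big(\langle g,z\rangle-d\big)=\min_{(z,d)}\big(L\|z\|-d\big)\ge0,
\]
so there is a solution with $\|g\|_\infty\le L$.

By \eqref{eq:sep}, the minimum of $\langle g,p\rangle-v$ over $(p,v)\in\mathcal A$ is at least its maximum over $\mathcal B$. Subtract from $g$ a constant between these two numbers. Then
\[
\langle g,u_kr\rangle\ge v_k\ge\langle g,qu_k\rangle\quad\text{for all }k,q,r.
\]
So at $u_k$, each player guarantees $v_k$ by playing his or her signal. We call this strategy \emph{truthful}.

\subsubsection*{Step 2: Infinite domains}

Let $I$ and $J$ be the disjoint unions of the signal sets over all of $\D$, and fix $u_0\in\D$. For a finite $F\subseteq\D$ containing $u_0$, let $X_F$ be the set of
\[
g\in[V(u_0)-2L,V(u_0)+2L]^{\Omega\times I\times J}
\]
with two properties. First, any two entries differ by at most $2L$. Second, at each $u\in F$, each truthful strategy guarantees $V(u)$ against all pure strategies whose actions come from $F$.

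The set $X_F$ is closed in the product topology. It is nonempty: take the game of Step 1 for $F$ and set all other entries to $V(u_0)$, which lies between that game's smallest and largest payoffs. Also $X_{F\cup F'}\subseteq X_F\cap X_{F'}$. By Tychonoff's theorem, some $g$ lies in every $X_F$. Each strategy uses finitely many actions, so the truthful strategies guarantee $V(u)$ at every $u\in\D$. \qed

\subsection{Proof of Theorem \ref{thm:all}}\label{app:all}

\paragraph{Part 1.} Necessity follows from the three observations in the ``only if'' part of Theorem \ref{thm:domain}. Conversely, in a comparison with $z=p-p'$, Axioms \ref{ax:garb} and \ref{ax:ind} give $d\le V(p)-V(p')$. Axiom \ref{ax:lip} bounds this by $L\|z\|$, so Theorem \ref{thm:domain} applies.

\paragraph{Part 2.} Suppose an $m\times m'$ game represents $V$. Let $q$ be an optimal strategy of player 1 at $u$, viewed as a garbling. At $qu$ she guarantees $V(u)$ by playing her signal, so $V(qu)=V(u)$. The same argument applies to player 2.

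Conversely, assume Axioms \ref{ax:garb}--\ref{ax:comp}. Let $G$ be the game from part 1. Its payoffs lie in a compact interval $W$, and it has pure optimal strategies at every structure. Take any $u_1,\dots,u_K\in\U$, and let $u$ be their public mixture with equal weights. Choose $q$ into $m$ signals with $V(qu)=V(u)$, and compose it with a pure optimal strategy at $qu$. The resulting strategy uses at most $m$ actions and guarantees $V(u)=\frac1K\sum_kV(u_k)$ at $u$. This guarantee is the average of what its restrictions guarantee at the $u_k$, and none of these can exceed $V(u_k)$. So every restriction is optimal.

Likewise, player 2 has optimal strategies at all the $u_k$ that together use at most $m'$ actions. Restrict $G$ to these actions, duplicating some if necessary. This gives an $m\times m'$ game with payoffs in $W$ and value $V(u_k)$ at each $u_k$.

For each $u\in\U$, the $m\times m'$ payoff arrays with entries in $W$ and value $V(u)$ at $u$ form a compact set. We have shown that these sets have the finite intersection property. Any array in their intersection represents $V$.

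\paragraph{Part 3.} We extend $V$ to a compact convex set and use a separation argument.

\subsubsection*{Step 0: Belief hierarchies}

We use the following facts from \citet{MZ}; see also \citet[Chapter III]{MSZ}. The coherent belief hierarchies of player $i$ form a compact metrizable space $\Theta_i$ in the product topology. It is homeomorphic to $\Delta(\Omega\times\Theta_{-i})$, and we identify the two. The $k$th-order belief is a distribution over the state and the opponent's beliefs of lower order. For any random triple $(\omega,s,t)$ with standard Borel signals, iterated conditioning defines hierarchies $\theta_1(s)$ and $\theta_2(t)$. They are the almost surely unique measurable maps such that $\theta_1(s)$ is the law of $(\omega,\theta_2(t))$ given $s$, and $\theta_2(t)$ is the law of $(\omega,\theta_1(s))$ given $t$.

If the triple has law $u$, let $\Phi(u)$ be the law of $(\omega,\theta_1(s),\theta_2(t))$. Let $\Pi$ be the set of $\pi\in\Delta(\Omega\times\Theta_1\times\Theta_2)$ that have an admissible prior and under which $\theta_i$ is the law of $(\omega,\theta_{-i})$ given $\theta_i$, for $i=1,2$. The latter condition says that
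\[
\int\varphi(\theta_i)\Big[\chi(\omega,\theta_{-i})-\int\chi\,d\theta_i\Big]d\pi=0
\]
for all continuous $\varphi,\chi$. So $\Pi$ is convex and weakly compact. We have $\Phi(u)\in\Pi$ whenever $u$ has an admissible prior, and $\Phi(\pi)=\pi$ for $\pi\in\Pi$. Also, $\Phi$ maps public mixtures to convex combinations.

\subsubsection*{Step 1: Two standard lemmas}

Both lemmas are known \citep[Chapter III]{MSZ}. We include short proofs.

\begin{lem}\label{lem:disc}
Let $(\omega,s,t)$ have law $u$. Let $s_n,t_n$ be finite-valued functions of $s,t$ whose $\sigma$-fields increase to those of $s,t$. If $u_n$ is the law of $(\omega,s_n,t_n)$, then $\Phi(u_n)\to\Phi(u)$. In particular, $\Phi(\U)$ is dense in $\Pi$.
\end{lem}
\begin{proof}
We show by induction that the beliefs of each order converge in probability. Take a continuous function of the state and player 2's beliefs of order below $k$. Let $Y_n$ and $Y$ be its values under the coarse and the full signals. Then $Y_n\to Y$ in $L^1$, and
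\[
\mathbb E\big|\mathbb E[Y_n\mid s_n]-\mathbb E[Y\mid s]\big|\le\mathbb E|Y_n-Y|+\mathbb E\big|\mathbb E[Y\mid s_n]-\mathbb E[Y\mid s]\big|\to0
\]
by martingale convergence. Apply this to a countable dense set of continuous functions, and to both players.
\end{proof}

\begin{lem}\label{lem:val}
A finite game $G$ has a value at every $\pi\in\Pi$, where player $i$ observes $\theta_i$. This value is continuous and affine in $\pi$, and $\val(u,G)=\val(\Phi(u),G)$ for all $u\in\U$.
\end{lem}
\begin{proof}
The strategy sets are convex and weak-$*$ compact in $L^\infty$, and the payoff is separately affine and continuous. So the value exists. A strategy $\sigma$ of player 1 guarantees $\int\psi_\sigma(\theta_2)\,d\pi$, where
\[
\psi_\sigma(\theta_2)=\min_j\int g(\omega,\sigma(\theta_1),j)\,\theta_2(d\omega,d\theta_1).
\]
The guarantee is continuous in $\sigma$ for the $L^1$ norm, and continuous strategies are dense in that norm. So $\val(\pi,G)$ is the supremum of $\int\psi_\sigma\,d\pi$ over continuous $\sigma$. For such $\sigma$ the function $\psi_\sigma$ is continuous. Hence the value is convex and lower semicontinuous. By symmetry it is also concave and upper semicontinuous. Finally, $\sigma(\theta_1(s))$ guarantees $\int\psi_\sigma\,d\Phi(u)$ at $u$. Thus $\val(u,G)\ge\val(\Phi(u),G)$, and the reverse inequality is symmetric.
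\end{proof}

By Lemma \ref{lem:val} and part 1, finite games satisfy Axioms \ref{ax:garb}, \ref{ax:ind}, and \ref{ax:hier}. These axioms are preserved by uniform limits, which proves necessity.

From now on, let $V$ satisfy the three axioms. For $\pi\in\Pi$, choose $u_n\in\U$ with $\Phi(u_n)\to\pi$, and set $\bar V(\pi)=\lim V(u_n)$. Interleaving two such sequences shows that $\bar V$ is well defined and that $\bar V\circ\Phi=V$. A diagonal argument shows that $\bar V$ is continuous. By Axiom \ref{ax:ind}, it is affine.

\subsubsection*{Step 2: The extension is monotone}

\begin{claim}\label{cl:mono}
Let $\pi,\pi'\in\Pi$. If $\val(\pi,G)\ge\val(\pi',G)$ for all finite $G$, then $\bar V(\pi)\ge\bar V(\pi')$.
\end{claim}
\begin{proof}
Let $\mathcal A=\{q\pi\}$ and $\mathcal B=\{\pi'r\}$, where $q$ and $r$ range over Markov kernels on $\Theta_1$ and $\Theta_2$. Given $q$, let $\nu$ be the joint law of $\theta_1$ and its garbled version $\theta_1'$. For continuous $\chi$,
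\[
\int\chi\,d(q\pi)=\int\Big[\int\chi(\omega,\theta_1',\theta_2)\,\theta_1(d\omega,d\theta_2)\Big]\nu(d\theta_1,d\theta_1').
\]
The bracket is continuous in $(\theta_1,\theta_1')$, and $\nu$ ranges over the compact convex set of laws with a given first marginal. Hence $\mathcal A$ is compact and convex. So is $\mathcal B$.

Suppose they are disjoint. Then there are a continuous $\chi$ and $\varepsilon>0$ with
\[
\max_q\int\chi\,d(q\pi)+3\varepsilon\le\min_r\int\chi\,d(\pi'r).
\]
Choose finite sets $I\subset\Theta_1$, $J\subset\Theta_2$ and Borel maps $\rho_1:\Theta_1\to I$, $\rho_2:\Theta_2\to J$ such that applying either map to its argument changes $\chi$ by at most $\varepsilon$. Let $G=(I,J,\chi)$. At $\pi$, player 2 holds the payoff to $\max_q\int\chi\,d(q\pi)+\varepsilon$ by playing $\rho_2(\theta_2)$. At $\pi'$, player 1 guarantees $\min_r\int\chi\,d(\pi'r)-\varepsilon$ by playing $\rho_1(\theta_1)$. So $\val(\pi,G)<\val(\pi',G)$, a contradiction. Therefore $q\pi=\pi'r$ for some $q,r$. Call this structure $w$.

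Draw $(\omega,\theta_1,\theta_2)$ from $\pi$, and then $\theta_1'$ from $q(\cdot\mid\theta_1)$. Let $\hat u$ be the structure in which player 1 sees $(\theta_1,\theta_1')$ and player 2 sees $\theta_2$. Given $\theta_1$, the signal $\theta_1'$ is independent of $(\omega,\theta_2)$. So the hierarchies are still $\theta_1,\theta_2$, and $\Phi(\hat u)=\pi$.

Discretize $\theta_1,\theta_1',\theta_2$ separately, along increasing finite partitions that generate the Borel sets. This gives $\hat u_n\in\U$. Deleting the first coordinate of player 1's signal gives a discretization $w_n$ of $w$. Axiom \ref{ax:garb} yields $V(\hat u_n)\ge V(w_n)$, and Lemma \ref{lem:disc} then yields $\bar V(\pi)\ge\bar V(\Phi(w))$. The same argument applied to $w=\pi'r$ gives $\bar V(\Phi(w))\ge\bar V(\pi')$.
\end{proof}

\subsubsection*{Step 3: Separation}

Let $\mathcal C\subset C(\Pi)$ be the set of value functions of finite games. It contains the constants and is closed under nonnegative scaling. It is closed under addition, because two games can be played simultaneously with their payoffs added.

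Suppose $\bar V$ is not in the uniform closure of this convex cone. By the Hahn--Banach and Riesz theorems, there is a finite signed measure $\eta$ on $\Pi$ with $\int f\,d\eta\ge0$ for all $f\in\mathcal C$ and $\int\bar V\,d\eta<0$. Constants of both signs belong to $\mathcal C$, so $\eta(\Pi)=0$. After rescaling, $\eta$ is a difference of two probability measures. Let $\pi,\pi'\in\Pi$ be their barycenters. The functions in $\mathcal C$ and $\bar V$ are continuous and affine. Hence $\val(\pi,G)\ge\val(\pi',G)$ for all finite $G$, while $\bar V(\pi)<\bar V(\pi')$. This contradicts Claim \ref{cl:mono}.

So $\bar V$ is a uniform limit of elements of $\mathcal C$. Composing with $\Phi$ and using Lemma \ref{lem:val} completes the proof. \qed

\end{document}
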